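\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\disc}{disc}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ku}{\mathcal Ku}
\newcommand{\Ser}{\mathsf S}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Ht}{\widetilde{\mathrm H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}

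\title{On noncommutative curves in noncommutative K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification.} 14F08, 14J42, 14A22}
\thanks{\emph{Key words and phrases.} Hyper-K\"ahler varieties, Lagrangian subvarieties, K3 categories, spherical functors, stability conditions}

\begin{abstract}
Hyperplane sections of a cubic fourfold give noncommutative curves in its K3 category, and these give Lagrangian subvarieties of the associated hyper-K\"ahler moduli spaces. Bottini, Macr\`i and Stellari asked whether this construction extends to other noncommutative K3 surfaces. We show that it does not in Picard rank one: a noncommutative K3 or abelian surface of Picard rank one that receives a Lagrangian functor from a noncommutative curve has numerical lattice $A_2$. If the source is arbitrary and the functor is compatible with stability conditions, the only further possibility is the Gushel--Mukai lattice $A_1\oplus A_1$, and the Serre functor of the source shifts phases by $5/3$, $2$ or $7/3$.
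\end{abstract}

\maketitle

\section*{Introduction}

Let $F:\B\to\A$ be a functor between smooth and proper categories over $\C$, and assume that the Serre functor of $\A$ is the shift $[2]$. Moduli spaces of stable objects of $\A$ are then symplectic. We write $R$ for the right adjoint of $F$ and $\Ser$ for the Serre functor of $\B$. We call $F$ \emph{Lagrangian} if it induces zero on $\HH_{-2}$, is spherical, and fits into an exact triangle of functors
\begin{equation}\label{E:triangle}
\id_\B\longrightarrow RF\longrightarrow \Ser[-2],
\end{equation}
in which the first arrow is the unit of adjunction. For objects $a$ and $b$ of $\B$, this triangle gives the long exact sequence
\begin{equation}\label{E:les}
\cdots\to \Ext^{3-i}(b,a)^\vee\to\Ext^i(a,b)\to\Ext^i(Fa,Fb)\to\Ext^{2-i}(b,a)^\vee\to\cdots,
\end{equation}
and hence the identity
\begin{equation}\label{E:half}
\chi(Fa,Fb)=\chi(a,b)+\chi(b,a).
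\end{equation}
The condition on $\HH_{-2}$ is the categorical form of isotropy, and \eqref{E:half} says that moduli of objects of $\B$ have half the expected dimension of the corresponding moduli of objects of $\A$. A functor with these two properties alone will be called \emph{numerically Lagrangian}. The classical Lagrangian functors are the push-forward from a smooth curve on a K3 surface and the restriction from a Fano threefold to a smooth anticanonical surface. We refer to \cite{BD,KPS} for the relation to relative Calabi--Yau structures. In this paper we determine which noncommutative K3 surfaces of Picard rank one can contain a noncommutative curve in this sense.

\subsection{On Lagrangian subvarieties of hyper-K\"ahler moduli spaces}
By a \emph{noncommutative symplectic surface of Picard rank one} we mean a category $\A$ as above that has a unimodular Mukai lattice, carries a stability condition with moduli spaces, and whose numerical Grothendieck group $N(\A)$ is positive definite of rank two for the Mukai pairing. The precise requirements are in Definition~\ref{D:surface}. The Kuznetsov components of very general cubic fourfolds and of very general Gushel--Mukai fourfolds are examples, with lattices $A_2$ and $A_1\oplus A_1$ respectively \cite{BLMNPS,PPZ}.

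By a \emph{noncommutative curve} we mean a non-zero category $\B$ with a stability condition $\tau$ such that, for $\tau$-semistable objects $a$ and $b$,
\begin{equation}\label{E:curve}
\phi_\tau(b)\geq\phi_\tau(a)+2\ \Longrightarrow\ \Hom(a,b)=0.
\end{equation}
This holds whenever $\tau$ has global dimension less than $2$. It is satisfied by derived categories of curves and by Kuznetsov components of cubic threefolds \cite{PY}.

\subsubsection{Main result}---
If $Y$ is a smooth hyperplane section of a cubic fourfold $X$, then the push-forward followed by the projection is a Lagrangian functor $\Ku(Y)\to\Ku(X)$, see \cite{KP,FGLZ}. Feyzbakhsh--Guo--Liu--Zhang \cite{FGLZ} and Li--Lin--Pertusi--Zhao \cite{LLPZ} use it to construct Lagrangian subvarieties in moduli spaces of stable objects of $\Ku(X)$. Other polarized hyper-K\"ahler varieties of $\mathrm{K3}^{[n]}$ type and of generalized Kummer type arise from noncommutative deformations of K3 and abelian surfaces, see \cite{MM,BMS}. Bottini, Macr\`i and Stellari \cite{BMS} ask whether Lagrangian subvarieties can be obtained in the same way from noncommutative curves in these noncommutative K3 surfaces.

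To make the question precise one has to say which functors are allowed. One may keep the homological structure \eqref{E:triangle} of the cubic example, with no condition relating the two stability conditions. One may instead keep only isotropy and the dimension count \eqref{E:half}, and ask that the central charge of the curve come from the surface. The answer is negative in both cases.

\begin{mainthm}\label{T:curves}
Let $\A$ be a noncommutative symplectic surface of Picard rank one, let $(\B,\tau)$ be a noncommutative curve, and let $F:\B\to\A$ be a functor. Assume one of the following:
\begin{enumerate}[(i)]
\item $F$ is Lagrangian;
\item $F$ is numerically Lagrangian, and the central charge of $\tau$ is the composition of the map $F:N(\B)\to N(\A)$ with some homomorphism $N(\A)\to\C$.
\end{enumerate}
Then $N(\A)\simeq A_2$.
\end{mainthm}

Cubic threefolds show that the lattice $A_2$ does occur. The Lagrangian subvarieties of \cite{FGLZ} attached to Gushel--Mukai threefolds come from categories of global dimension $2$, which Theorem~\ref{T:curves} does not cover. Our second result puts no bound on the dimension of the source.

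\begin{mainthm}\label{T:general}
Let $\A$ be a noncommutative symplectic surface of Picard rank one and let $F:\B\to\A$ be a Lagrangian functor with $\B\neq0$. Assume one of the following:
\begin{enumerate}[(i)]
\item the image of $R$ split-generates $\B$, and $F:N(\B)\to N(\A)$ is non-zero;
\item there are stability conditions $\tau$ on $\B$ and $\sigma$ on $\A$, with $\sigma$ as in Definition~\ref{D:surface}, such that $Z_\tau=Z_\sigma\circ F$ and $F$ sends semistable objects to semistable objects of the same phase.
\end{enumerate}
Then $N(\A)\simeq A_2$ or $N(\A)\simeq A_1\oplus A_1$. In case (ii), if the stability conditions are normalized so that $|Z_\sigma(v)|^2=v^2$, then $\Ser$ shifts all $\tau$-phases by a constant $\delta$, and
$$(N(\A),\delta)\in\big\{(A_2,\tfrac53),\ (A_1\oplus A_1,2),\ (A_2,\tfrac73)\big\}.$$
\end{mainthm}

These three numbers are the fractional Calabi--Yau dimensions of the Kuznetsov components of cubic threefolds, Gushel--Mukai threefolds and cubic fivefolds.

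\subsubsection{Some consequences}---
Suppose that $\A$ is of K3 type and that $M=M_\sigma(v)$ is a hyper-K\"ahler variety of dimension $2n=v^2+2$ with $\mathrm H^2(M,\Z)\simeq v^\perp$. The transcendental lattice of $M$ is $N(\A)^\perp$, whose discriminant is that of $N(\A)$ up to sign. By Theorem~\ref{T:curves}, a Lagrangian subvariety of $M$ can come from a noncommutative curve only if this discriminant is $3$. In particular $n=a^2-ab+b^2+1$ for some coprime integers $a$ and $b$. Theorem~\ref{T:general} adds only discriminant $4$, with $n=a^2+b^2+1$. These are the numerical types of the two series of families in \cite{BLMNPS} and \cite{PPZ}.

For a fourfold with a polarization of square $2d$ and divisibility $\gamma$, the discriminant is $4d/\gamma^2$. Thus only $(2d,\gamma)=(6,2)$ and $(2,1)$ remain, the types of Fano varieties of lines and of double EPW sextics. The type $(22,2)$ of Debarre--Voisin fourfolds is excluded. So is every polarization type in dimension $14$.

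\subsubsection{The strategy of proof}---
Let $T=\Cone(FR\to\id_\A)$ be the twist of $F$, and let $t$ be its action on the Mukai lattice. Isotropy forces $t$ to fix $N(\A)^\perp$, and \eqref{E:half} makes it an isometry. If $t$ is a non-trivial rotation of the plane $N(\A)_\R$, a discriminant computation leaves only the two lattices above.

The difficulty is that $t$ may be the identity even though $F$ is numerically non-zero, and Remark~\ref{R:necessary} shows that \eqref{E:half} does not exclude this. Put $U=\Ser[-1]$. If $t$ is the identity, then $U$ acts unipotently on $N(\B)$, and
\begin{equation}\label{E:growth}
\chi(b,U^mb)=\chi(b,b)+m\,v(Fb)^2\qquad\text{for all }m\geq0.
\end{equation}
On an ordinary curve, this is the linear growth of the pluricanonical spaces. We transport this growth to $\A$, where it contradicts the following boundedness statement.

\begin{mainthm}[Corollary~\ref{C:auto}]\label{T:bounded}
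Let $\Phi$ be an autoequivalence of a noncommutative symplectic surface $\A$ of Picard rank one. Then $\Phi$ acts on $N(\A)$ by a rotation. If this rotation is trivial, then for all objects $E$ and $E'$ the total dimension of $\Ext^*(E,\Phi^mE')$ is bounded independently of $m\in\Z$.
\end{mainthm}

\subsection{Further remarks}

\subsubsection{Relation to earlier work}---
We deduce Theorem~\ref{T:bounded} from the uniqueness of stability conditions on $\A$ up to the action of $\widetilde{\mathrm{GL}}{}_2^+(\R)$. The method is to use Mukai's inequality \cite{Mukai} to show that objects with small $\Ext^1$ are stable for every stability condition. It comes from Huybrechts--Macr\`i--Stellari \cite{HMS} and Bayer--Bridgeland \cite{BB}, and was applied to Kuznetsov components in \cite{PY,FP,FGLZ}, where uniqueness statements for those categories can be found. We need it for an arbitrary positive definite lattice of rank two, and we give a full proof. The discriminant argument follows Nikulin \cite{Nikulin}, and Huybrechts \cite{Huy} uses such arguments for autoequivalences of $\Ku(X)$. The comparison of Serre functors with spherical twists is the main tool of Kuznetsov--Perry \cite{KP}. To our knowledge, no obstruction to the existence of noncommutative curves was known.

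\subsubsection{What is not proved}---
O'Grady conjectures that every projective hyper-K\"ahler manifold is covered by Lagrangian subvarieties (see \cite{Voi22}), and Voisin \cite{Voi16} conjectures that it contains a constant cycle Lagrangian subvariety. Our results decide neither conjecture. They show that in Picard rank one, outside the cubic and Gushel--Mukai types, such subvarieties cannot come from functors as in Theorems~\ref{T:curves} and~\ref{T:general}. We make no claim about functors that satisfy none of the hypotheses of these theorems.

\subsection{Organization of the paper}
Section~\ref{S:surfaces} contains the definition of our surfaces and Mukai's inequality. Theorem~\ref{T:bounded} is proved in Section~\ref{S:stab}. In Section~\ref{S:twist} we compute the action of the twist on the Mukai lattice. Theorems~\ref{T:curves} and~\ref{T:general} are proved in Sections~\ref{S:curves} and~\ref{S:general}.

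\subsection{Notation and conventions}
A \emph{category} is a smooth and proper dg category over $\C$ that is pretriangulated and idempotent complete. Functors are dg functors in the Morita sense, so they have adjoints and admit functorial cones. We write $N(\mathcal C)$ for the quotient of $K_0(\mathcal C)$ by the kernel of the Euler form $\chi$, and $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$. Stability conditions \cite{Bri} are numerical and satisfy the support property, so semistable objects have Jordan--H\"older filtrations. Semistable objects are non-zero. Central charges are denoted by $Z$ and phases by $\phi$. The root lattices $A_1$ and $A_2$ are positive definite.

\section{Noncommutative symplectic surfaces}\label{S:surfaces}

In this section we list the properties of $\A$ that will be used, and we recall Mukai's inequality.

\subsection{The definition}

\begin{defn}\label{D:surface}
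A \emph{noncommutative symplectic surface of Picard rank one} is a category $\A$ with the following properties.
\begin{enumerate}[(a)]
\item Its Serre functor is $[2]$.
\item The group $\Ht=K_0^{\mathrm{top}}(\A)/\text{torsion}$, with the Mukai pairing $(-,-)=-\chi(-,-)$, is an even unimodular lattice. It carries a Hodge structure of types $(2,0)$, $(1,1)$, $(0,2)$ that is compatible with the pairing. Endofunctors of $\A$ act by morphisms of Hodge structures, compatibly with an identification $\Ht^{0,2}\simeq\HH_{-2}(\A)$.
\item The Mukai vector $v$ identifies $N=N(\A)$ with the lattice of integral $(1,1)$-classes, and this lattice is positive definite of rank two.
\item There is a stability condition $\sigma$ such that $Z_\sigma:N_\R\to\C$ is bijective, every primitive vector of $N$ is the Mukai vector of a semistable object, and the semistable objects of any given Mukai vector and phase form a bounded family.
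\end{enumerate}
\end{defn}

For the Hodge structure in (b), see \cite{Perry}. We do not prescribe the rank of $\Ht$, so that K3 and abelian surfaces are treated together. From now on $\A$, $\Ht$, $N$ and $\sigma$ are as in Definition~\ref{D:surface}.

\subsection{Mukai's inequality}

\begin{lem}[cf.\ \cite{Mukai,HMS}]\label{L:mukai}
Let $A\to E\to B$ be an exact triangle in a category. If $\Hom(A,B)=0$ and $\Ext^2(B,A)=0$, then
$$\ext^1(A,A)+\ext^1(B,B)\leq\ext^1(E,E).$$
\end{lem}

\begin{proof}
The complex $\mathrm{RHom}(E,E)$ has a filtration with subcomplex $\mathrm{RHom}(B,A)$, middle term $\mathrm{RHom}(A,A)\oplus\mathrm{RHom}(B,B)$ and quotient $\mathrm{RHom}(A,B)$. In the associated spectral sequence, the only differential into $\Ext^1(A,A)\oplus\Ext^1(B,B)$ comes from $\Hom(A,B)$. The only one out of it goes to $\Ext^2(B,A)$. This term is therefore a subquotient of $\Ext^1(E,E)$.
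\end{proof}

\begin{cor}\label{C:mukai}
Let $E$ be a non-zero object of $\A$, with Harder--Narasimhan factors $E_1,\dots,E_r$ for some stability condition. Then
\begin{equation}\label{E:mukai}
\sum_{i=1}^r\big(v(E_i)^2+2\big)\leq\ext^1(E,E).
\end{equation}
In particular $\ext^1(E,E)\geq4$. If $E$ is stable, then $\ext^1(E,E)=v(E)^2+2$.
\end{cor}

\begin{proof}
In $\A$ the two hypotheses of Lemma~\ref{L:mukai} are equivalent by Serre duality, and they hold at each step of the Harder--Narasimhan filtration. Hence $\sum_i\ext^1(E_i,E_i)\leq\ext^1(E,E)$. A semistable object has self-extensions only in degrees $0$, $1$, $2$, so $\ext^1(E_i,E_i)=v(E_i)^2+2\hom(E_i,E_i)$. Finally $v(E_i)\neq0$, because the central charge of $E_i$ is non-zero, and so $v(E_i)^2\geq2$.
\end{proof}

\section{Stability conditions and autoequivalences}\label{S:stab}

The purpose of this section is to prove Theorem~\ref{T:bounded}. We call a stability condition on $\A$ \emph{non-degenerate} if its central charge $N_\R\to\C$ is bijective. For such a stability condition, semistable objects of equal phase have positively proportional Mukai vectors. In particular, a semistable object with primitive Mukai vector is stable.

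\subsection{Uniqueness of stability conditions}
The following lemma allows us to compare phases for two stability conditions.

\begin{lem}\label{L:phase}
Let $E$ and $E'$ be semistable for a non-degenerate stability condition on $\A$, with $(v(E),v(E'))>0$. Then $\Ext^1(E,E')\neq0$ if and only if $|\phi(E')-\phi(E)|<1$.
\end{lem}

\begin{proof}
The number $d=\phi(E')-\phi(E)$ is not an odd integer, for otherwise $v(E')$ would be a negative multiple of $v(E)$. By semistability and Serre duality, $\Ext^i(E,E')$ vanishes unless $0\leq d+i\leq2$. Exactly one odd integer $i$ satisfies these inequalities, and for this $i$ the group is non-zero because $\chi(E,E')<0$. This integer is $1$ precisely when $|d|<1$.
\end{proof}

\begin{thm}\label{T:unique}
Every non-degenerate stability condition $\sigma'$ on $\A$ lies in the $\widetilde{\mathrm{GL}}{}_2^+(\R)$-orbit of $\sigma$.
\end{thm}

\begin{proof}
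Write $\phi$ and $\phi'$ for the phases with respect to $\sigma$ and $\sigma'$. Let $v_1$ be a shortest non-zero vector of $N$, and let $v_2$ be a shortest vector not proportional to $v_1$. These form a basis of $N$, and after changing the sign of $v_2$ we have $0\leq2(v_1,v_2)\leq v_1^2\leq v_2^2$.

\smallskip\noindent\emph{Step 1. A $\sigma$-stable object $E$ with $v(E)$ primitive and $v(E)^2\leq v_1^2+v_2^2$ is $\sigma'$-stable.}
Suppose that $E$ has at least two Harder--Narasimhan factors for $\sigma'$. The right-hand side of \eqref{E:mukai} equals $v(E)^2+2$. If $v(E)=\pm v_1$, the left-hand side is at least $2v_1^2+4$. Otherwise the Mukai vector of some factor is not proportional to $v_1$, and the left-hand side is at least $v_1^2+v_2^2+4$. Both cases contradict \eqref{E:mukai}.

\smallskip\noindent\emph{Step 2. The two central charges define the same orientation of $N_\R$.}
Set
$$(w_0,\dots,w_r)=\begin{cases}(v_1,\ v_2,\ v_2-v_1,\ -v_1)&\text{if }(v_1,v_2)>0,\\
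(v_1,\ v_1+v_2,\ v_2,\ v_2-v_1,\ -v_1)&\text{if }(v_1,v_2)=0.\end{cases}$$
Each $w_i$ is primitive, with $w_i^2\leq v_1^2+v_2^2$, and $(w_i,w_{i+1})>0$ for all $i<r$. The consecutive pairs $w_i,w_{i+1}$ are bases of the same orientation, and the sequence makes half a turn. Let $\epsilon=\pm1$, respectively $\epsilon'=\pm1$, be the direction in which its image under $Z_\sigma$, respectively $Z_{\sigma'}$, turns.

By Definition~\ref{D:surface}(d) there are $\sigma$-stable objects $G_i$ with $v(G_i)=w_i$. Shifting them by even integers, we arrange that
$$0<\epsilon\big(\phi(G_{i+1})-\phi(G_i)\big)<1.$$
The phases then vary by $\epsilon$ in total, so we may take $G_r=G_0[\epsilon]$. By Step~1 the $G_i$ are $\sigma'$-stable. Applying Lemma~\ref{L:phase} to $\sigma$ and then to $\sigma'$ gives $|\phi'(G_{i+1})-\phi'(G_i)|<1$. These differences therefore all have sign $\epsilon'$. Their sum is $\epsilon$, so $\epsilon'=\epsilon$.

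\smallskip
After acting on $\sigma'$ by $\widetilde{\mathrm{GL}}{}_2^+(\R)$, we may now assume that $Z_{\sigma'}=Z_\sigma$ and $\phi'(G_0)=\phi(G_0)$. The inequalities of Step~2 then give $\phi'(G_i)=\phi(G_i)$ for all $i$.

\smallskip\noindent\emph{Step 3. If $E$ is semistable for both $\sigma$ and $\sigma'$, then $\phi'(E)=\phi(E)$.}
The $w_i$ span $N$, so some shift $G$ of one of the $G_i$ satisfies $(v(G),v(E))>0$. After a further even shift, $|\phi(E)-\phi(G)|<1$. By Lemma~\ref{L:phase} we also have $|\phi'(E)-\phi'(G)|<1$. Since $\phi'(G)=\phi(G)$ and $\phi'(E)-\phi(E)\in2\Z$, the claim follows.

\smallskip\noindent\emph{Step 4. An object is $\sigma$-semistable if and only if it is $\sigma'$-semistable.}
We prove both implications together by induction on $v(E)^2$. They are symmetric, so let $E$ be $\sigma$-semistable.

If $E$ is not $\sigma$-stable, its Jordan--H\"older factors have smaller squares. By induction and Step~3, they are $\sigma'$-semistable of a common phase, and hence so is $E$.

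If $E$ is $\sigma$-stable but not $\sigma'$-semistable, then \eqref{E:mukai} shows that its Harder--Narasimhan factors for $\sigma'$ have smaller squares. By induction and Step~3, they are $\sigma$-semistable with the same strictly decreasing phases. Thus $E$ has a non-trivial Harder--Narasimhan filtration for $\sigma$, a contradiction.

Steps 3 and 4 give $\sigma'=\sigma$.
\end{proof}

\subsection{Boundedness of orbits}

\begin{cor}\label{C:auto}
Let $\Phi$ be an autoequivalence of $\A$, and normalize $\sigma$ so that $|Z_\sigma(v)|^2=v^2$. There is a real number $\theta$ such that $\Phi$ preserves semistability and increases all phases by $\theta$. In particular $\Phi$ acts on $N$ by the rotation of angle $\pi\theta$. If this rotation is trivial, then
$$\sup_{m\in\Z}\ \dim\Ext^*(E,\Phi^mE')<\infty\qquad\text{for all }E,E'\in\A.$$
\end{cor}

\begin{proof}
By Theorem~\ref{T:unique}, the stability condition $\Phi(\sigma)$ is the translate of $\sigma$ by an element of $\widetilde{\mathrm{GL}}{}_2^+(\R)$. Since $\Phi$ acts on $N$ by an isometry, this element lies over a rotation. This gives $\theta$.

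For the last assertion we may replace $E'$ by its Harder--Narasimhan factors, and so assume that $E'$ is semistable. Here $\theta$ is an even integer, and the objects $\Phi^mE'[-m\theta]$ are semistable with a fixed Mukai vector and a fixed phase. They belong to a bounded family by Definition~\ref{D:surface}(d). The function $\dim\Ext^*(E,-)$ is invariant under shifts, and it is bounded on this family by upper semicontinuity.
\end{proof}

\section{The twist of a Lagrangian functor}\label{S:twist}

In this section $F:\B\to\A$ is numerically Lagrangian. As before, $U=\Ser[-1]$ and $T=\Cone(FR\to\id_\A)$, and $t=1-FR$ is the endomorphism of $\Ht$ induced by $T$.

\subsection{The twist and the Serre functor}

\begin{lem}\label{L:identities}
\begin{enumerate}[(a)]
\item On $N(\B)$ we have $RF=1-U$ and $FU=tF$.
\item The restriction $t|_N$ is an isometry.
\item If $t|_N=-1$, then $U^2=1$ on $N(\B)$. If $t|_N=1$, then \eqref{E:growth} holds for every object $b$.
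\item If $F$ is Lagrangian, then $T$ is an autoequivalence and $TF\simeq FU$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By adjunction, \eqref{E:half} and Serre duality, $\chi(a,RFb)=\chi(a,b)-\chi(a,Ub)$ for all $a$. Thus $RF=1-U$, and $FU=F-FRF=tF$.

(b) Let $v\in N$ and $x=Rv$. By adjunction $\chi(Fx,v)=\chi(x,x)$, and by \eqref{E:half} we have $\chi(Fx,Fx)=2\chi(x,x)$. Since $\chi$ is symmetric on $N$,
$$\chi(tv,tv)=\chi(v,v)-2\chi(Fx,v)+\chi(Fx,Fx)=\chi(v,v).$$

(c) By (a) we have $(1-U)(1\pm U)=R(1\pm t)F$. If $t|_N=-1$, this gives $U^2=1$. If $t|_N=1$, it gives $(1-U)^2=0$, so that $U^m=1-mRF$ and
$$\chi(b,U^mb)=\chi(b,b)-m\chi(Fb,Fb)=\chi(b,b)+m\,v(Fb)^2.$$

(d) The twist of a spherical functor is an autoequivalence \cite{AL}. The composition $F\to FRF\to F$ of the unit and the counit is the identity. By the octahedral axiom and \eqref{E:triangle},
\[TF\simeq\Cone(F\to FRF)[1]\simeq F\Ser[-1].\qedhere\]
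\end{proof}

\subsection{The discriminant}

\begin{prop}\label{P:lattice}
Assume that $t|_N$ is a non-trivial rotation. Then either $N\simeq A_2$ and $t|_N$ has order $3$, or $N\simeq A_1\oplus A_1$ and $t|_N=-1$.
\end{prop}

\begin{proof}
The endomorphism $1-t=FR$ of the Hodge structure $\Ht$ vanishes on $\Ht^{0,2}$, because $F$ vanishes on $\HH_{-2}$. Its image is therefore of type $(1,1)$, that is, $(1-t)\Ht\subseteq N$. Its restriction $N^\perp\to N$ is zero. Indeed, the transpose $N_\Q\to N^\perp_\Q$ is a morphism of Hodge structures, and $N^\perp_\Q$ contains no non-zero $(1,1)$-class.

Since $\Ht$ is unimodular and $N$ is primitive, the orthogonal projection of $\Ht$ to $N_\Q$ is the dual lattice $N^*$. It follows that $(1-t)N^*\subseteq N$. Hence $\disc N=[N^*:N]$ divides
$$[N^*:(1-t)N^*]=\det(1-t|_N)=2-\operatorname{tr}(t|_N)\in\{1,2,3,4\}.$$
An even positive definite lattice of rank two has discriminant at least $3$. The only one of discriminant $3$ is $A_2$, and the only one of discriminant $4$ is $A_1\oplus A_1$. The trace of $t|_N$ is $-1$ in the first case and $-2$ in the second.
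\end{proof}

\section{Noncommutative curves}\label{S:curves}

Throughout this section, $(\B,\tau)$ and $F$ satisfy one of the two hypotheses of Theorem~\ref{T:curves}. By \eqref{E:curve}, a $\tau$-semistable object has self-extensions only in degrees $0$ and $1$.

\subsection{An orbit of stable objects}
We do not assume that the Serre functor preserves $\tau$-stability. Our first task is to find an object whose images under all powers of $U$ are stable.

\begin{lem}\label{L:nonzero}
Every $\tau$-stable object $s$ satisfies $v(Fs)\neq0$ and $\chi(s,s)\leq-1$.
\end{lem}

\begin{proof}
By \eqref{E:half} we have $2\chi(s,s)=-v(Fs)^2$, so it is enough to prove the first assertion. In case (ii) it follows from $Z_\tau(s)\neq0$.

In case (i), the sequence \eqref{E:les} shows that $\Hom(s,s)$ injects into $\Hom(Fs,Fs)$, so $Fs\neq0$. It also gives
$$\ext^1(Fs,Fs)\leq2\ext^1(s,s)=2-2\chi(s,s)=v(Fs)^2+2.$$
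The left-hand side is at least $4$ by Corollary~\ref{C:mukai}.
\end{proof}

\begin{lem}\label{L:minimal}
Let $b$ minimize $\ext^1(b,b)$ among all non-zero objects of $\B$. Then $b$ is $\tau$-stable.
\end{lem}

\begin{proof}
Call a semistable object \emph{isotypic} if its Jordan--H\"older factors are all isomorphic. If $c$ is isotypic with $k$ factors isomorphic to $s$, then Lemma~\ref{L:nonzero} gives
\begin{equation}\label{E:isotypic}
\ext^1(c,c)=\hom(c,c)-k^2\chi(s,s)\geq1-\chi(s,s)=\ext^1(s,s)\geq2,
\end{equation}
and the first inequality is strict if $k\geq2$.

Refine the Harder--Narasimhan filtration of $b$ as follows. In a semistable factor $c$, choose a stable subobject $s$ of the same phase. Let $c'\subseteq c$ be the largest subobject of that phase whose Jordan--H\"older factors are all isomorphic to $s$. Then $\Hom(c',c/c')=0$, and we continue with $c/c'$. This produces a filtration of $b$ with isotypic factors $c_1,\dots,c_r$ of non-increasing phases.

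Lemma~\ref{L:mukai} applies at every step, because the required groups $\Ext^2$ vanish by \eqref{E:curve}. Hence $\sum_i\ext^1(c_i,c_i)\leq\ext^1(b,b)$. By \eqref{E:isotypic} and the minimality of $b$, we have $r=1$ and $k=1$.
\end{proof}

\begin{prop}\label{P:orbit}
Let $b$ be as in Lemma~\ref{L:minimal}. Then all the objects $U^mb$ are $\tau$-stable, and their phases $\phi_m$ satisfy
$$0<\phi_{m+1}-\phi_m<1.$$
In particular $Z_\tau(U^2b)\neq Z_\tau(b)$.
\end{prop}

\begin{proof}
Since $U$ is an autoequivalence, each $U^mb$ also minimizes $\ext^1$, and so it is stable. It is therefore enough to treat $m=0$. Serre duality gives
$$\Hom(b,Ub[1])=\Hom(b,b)^\vee\neq0\qquad\text{and}\qquad\Hom(b,Ub)=\Ext^1(b,b)^\vee\neq0.$$
The first statement and \eqref{E:curve} give $\phi_1<\phi_0+1$. The second gives $\phi_1\geq\phi_0$, with equality only if $Ub\simeq b$. But $\chi(b,Ub)=-\chi(b,b)\neq\chi(b,b)$ by Lemma~\ref{L:nonzero}, so equality is impossible. The last assertion follows from $0<\phi_2-\phi_0<2$.
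\end{proof}

\subsection{Proof of Theorem~\ref{T:curves}}
Let $b$ be as in Proposition~\ref{P:orbit}. By Proposition~\ref{P:lattice}, it suffices to show that $t|_N$ is a rotation different from $\pm1$.

\medskip
Case (ii). By Lemma~\ref{L:identities}(a) we have $v(FU^2b)=t^2v(Fb)$. Since $Z_\tau$ factors through $F$ and $Z_\tau(U^2b)\neq Z_\tau(b)$, the square of $t|_N$ is not the identity. An isometry of a Euclidean plane whose square is not the identity is a rotation different from $\pm1$.

\medskip
Case (i). Here $T$ is an autoequivalence, so $t|_N$ is a rotation by Corollary~\ref{C:auto}. If $t|_N=-1$, then $Z_\tau(U^2b)=Z_\tau(b)$ by Lemma~\ref{L:identities}(c), which contradicts Proposition~\ref{P:orbit}.

Suppose that $t|_N=1$. Then $U^m=1-mRF$ on $N(\B)$, so
$$Z_\tau(U^mb)=Z_\tau(b)-mw,\qquad\text{where }w=Z_\tau(RFb).$$
By Proposition~\ref{P:orbit}, consecutive points of this sequence subtend an angle strictly between $0$ and $\pi$ at the origin. Thus they lie on a line that misses the origin, and $\pi\phi_m$ is given by a continuous determination of the argument along that line. Along a segment of such a line the argument varies by less than $\pi$. Therefore
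$$\phi_0<\phi_m<\phi_0+1\qquad\text{for all }m\geq1.$$
These inequalities and \eqref{E:curve} have two consequences. First, $\Ext^i(b,U^mb)=0$ for $i\neq0,1$, so that $\hom(b,U^mb)\geq\chi(b,U^mb)$. Second, $\Ext^3(U^mb,b)=0$, so that $\Hom(b,U^mb)$ injects into $\Hom(Fb,FU^mb)$ by \eqref{E:les}. Using $FU^m\simeq T^mF$ and \eqref{E:growth}, we obtain
$$\hom(Fb,T^mFb)\ \geq\ \chi(b,b)+m\,v(Fb)^2.$$
The right-hand side tends to infinity with $m$ by Lemma~\ref{L:nonzero}. The left-hand side is bounded by Corollary~\ref{C:auto}. This contradiction completes the proof.\qed

\begin{rmk}\label{R:necessary}
Numerically Lagrangian functors from curves always exist, so the condition on the central charge in Theorem~\ref{T:curves}(ii) cannot be dropped. Let $E$ be a stable object of $\A$, and let $(C,p)$ be a pointed smooth projective curve of genus $g$, where $2g-2=v(E)^2$. The functor $D^b(C)\to\A$ that sends $b$ to the tensor product of $E$ with the derived fibre of $b$ at $p$ satisfies \eqref{E:half} by Riemann--Roch, and $\HH_{-2}(C)=0$. For this functor $t$ is the identity. It produces no Lagrangian subvariety, since it is constant on each moduli space of vector bundles on $C$.
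\end{rmk}

\section{Lagrangian functors with arbitrary source}\label{S:general}

In this section we prove Theorem~\ref{T:general}. In both cases $T$ is an autoequivalence, so $t|_N$ is a rotation by Corollary~\ref{C:auto}. By Proposition~\ref{P:lattice}, the assertion about $N$ will follow once we show that this rotation is non-trivial.

\subsection{Proof of Theorem~\ref{T:general} in case (i)}
Suppose that $t|_N=1$, and choose an object $b$ with $v(Fb)\neq0$. The objects $c$ of $\B$ for which $\dim\Ext^*(b,U^mc)$ is bounded in $m$ form a thick subcategory. For every $E\in\A$, adjunction and Lemma~\ref{L:identities}(d) give
$$\Ext^*(b,U^mRE)=\Ext^*(FU^{-m}b,E)=\Ext^*(Fb,T^mE),$$
and this has bounded dimension by Corollary~\ref{C:auto}. The thick subcategory therefore contains the image of $R$, and so it is all of $\B$. Taking $c=b$, we find that $\chi(b,U^mb)$ is bounded. This contradicts \eqref{E:growth}.\qed

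\subsection{Proof of Theorem~\ref{T:general} in case (ii)}
Acting on $\sigma$ and $\tau$ by the same element of $\widetilde{\mathrm{GL}}{}_2^+(\R)$, we may assume that $|Z_\sigma(v)|^2=v^2$. By Corollary~\ref{C:auto}, the twist $T$ increases all $\sigma$-phases by a constant $\theta$.

The functor $F$ sends Harder--Narasimhan filtrations to Harder--Narasimhan filtrations. Hence an object $c$ is $\tau$-semistable of phase $\phi$ if and only if $Fc$ is $\sigma$-semistable of phase $\phi$. Since $F\Ser\simeq TF[1]$, the Serre functor induces an equivalence from the semistable objects of phase $\phi$ to those of phase $\phi+\delta$, where $\delta=\theta+1$. In particular it preserves stable objects. Fix a $\tau$-stable object $b$, and note that $v(Fb)\neq0$. We claim that $1<\delta<3$.

By \eqref{E:half} we have $\chi(b,b)<0$, so $\Ext^i(b,b)\neq0$ for some odd $i\geq1$. By Serre duality $\Hom(b,\Ser b[-i])\neq0$, and therefore $\delta\geq1$.

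Suppose that $\delta=1$. Then $t|_N=1$, and the objects $U^mb$ are stable of the same phase as $b$. By stability and Serre duality, $\Ext^i(b,U^mb)$ vanishes for $i\neq0,1$. Hence $\chi(b,U^mb)\leq\hom(b,U^mb)\leq1$ for all $m$, which contradicts \eqref{E:growth}.

Suppose that $\delta\geq3$, and consider the triangle $\Ser b[-3]\to b\to RFb$ given by \eqref{E:triangle}. Its first arrow is a morphism between stable objects, and the phase of its source is at least that of its target. It is therefore zero or an isomorphism. It is not an isomorphism, because $\Hom(b,RFb)=\Hom(Fb,Fb)\neq0$. So it is zero, and $\Ser b[-2]$ is a direct summand of $RFb$. By adjunction $\Hom(F\Ser b[-2],Fb)\neq0$. This is impossible, since both objects are semistable and the phase of the first exceeds that of the second by $\delta-2>0$.

This proves the claim. Thus $t|_N$ is the rotation of angle $\pi\theta$ with $0<\theta<2$, which is non-trivial. By Proposition~\ref{P:lattice}, either $N\simeq A_2$ and $\theta\in\{\frac23,\frac43\}$, or $N\simeq A_1\oplus A_1$ and $\theta=1$.\qed

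\begin{thebibliography}{BLMNPS}

\bibitem[AL17]{AL} R.~Anno and T.~Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem[BB17]{BB} A.~Bayer and T.~Bridgeland, \emph{Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. \textbf{166} (2017).

\bibitem[BLMNPS]{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and P.~Stellari, \emph{Stability conditions in families}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021).

\bibitem[BMS26]{BMS} A.~Bottini, E.~Macr\`i and P.~Stellari, \emph{Hyper-K\"ahler varieties: Lagrangian fibrations, atomic sheaves, and categories}, arXiv:2603.23033.

\bibitem[BD21]{BD} C.~Brav and T.~Dyckerhoff, \emph{Relative Calabi--Yau structures II: shifted Lagrangians in the moduli of objects}, Selecta Math. \textbf{27} (2021).

\bibitem[Bri07]{Bri} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007).

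\bibitem[FGLZ]{FGLZ} S.~Feyzbakhsh, H.~Guo, Z.~Liu and S.~Zhang, \emph{Lagrangian families of Bridgeland moduli spaces from Gushel--Mukai fourfolds}, preprint (2024).

\bibitem[FP23]{FP} S.~Feyzbakhsh and L.~Pertusi, \emph{Serre-invariant stability conditions and Ulrich bundles on cubic threefolds}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023).

\bibitem[Huy17]{Huy} D.~Huybrechts, \emph{The K3 category of a cubic fourfold}, Compos. Math. \textbf{153} (2017).

\bibitem[HMS08]{HMS} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \emph{Stability conditions for generic K3 categories}, Compos. Math. \textbf{144} (2008).

\bibitem[KPS21]{KPS} L.~Katzarkov, P.~Pandit and T.~Spaide, \emph{Calabi--Yau structures, spherical functors, and shifted symplectic structures}, Adv. Math. \textbf{392} (2021).

\bibitem[KP21]{KP} A.~Kuznetsov and A.~Perry, \emph{Serre functors and dimensions of residual categories}, preprint (2021).

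\bibitem[LLPZ]{LLPZ} C.~Li, Y.~Lin, L.~Pertusi and X.~Zhao, \emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, preprint (2024).

\bibitem[MM15]{MM} E.~Markman and S.~Mehrotra, \emph{Integral transforms and deformations of K3 surfaces}, preprint (2015).

\bibitem[Muk87]{Mukai} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987.

\bibitem[Nik79]{Nikulin} V.~V.~Nikulin, \emph{Integer symmetric bilinear forms and some of their geometric applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979).

\bibitem[Per22]{Perry} A.~Perry, \emph{The integral Hodge conjecture for two-dimensional Calabi--Yau categories}, Compos. Math. \textbf{158} (2022).

\bibitem[PPZ22]{PPZ} A.~Perry, L.~Pertusi and X.~Zhao, \emph{Stability conditions and moduli spaces for Kuznetsov components of Gushel--Mukai varieties}, Geom. Topol. \textbf{26} (2022).

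\bibitem[PY22]{PY} L.~Pertusi and S.~Yang, \emph{Some remarks on Fano three-folds of index two and stability conditions}, Int. Math. Res. Not. (2022).

\bibitem[Voi16]{Voi16} C.~Voisin, \emph{Remarks and questions on coisotropic subvarieties and 0-cycles of hyper-K\"ahler varieties}, K3 surfaces and their moduli, Progr. Math. \textbf{315}, Birkh\"auser, 2016.

\bibitem[Voi22]{Voi22} C.~Voisin, \emph{On the Lefschetz standard conjecture for Lagrangian covered hyper-K\"ahler varieties}, Adv. Math. \textbf{396} (2022).

\end{thebibliography}

\end{document}
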